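# The extremal process of the local time on a regular tree via log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe and Biskup proved that the near-maximal values of the square-root local time of simple random walk on the leaves of a regular tree converge to a decorated Poisson process with random intensity, and that the decorations are those of Gaussian branching random walk. We give a short proof that treats the walk started from a leaf and the walk started from the root together. Like the original proof, it starts from the tail asymptotic for the maximum due to Biskup and Louidor. It needs no further barrier estimate, no ballot asymptotics, no clustering theorem and no isomorphism theorem. The main tool is the log-concavity of the Gaussian field seen from its maximum.

## 1. Introduction and results

Fix $b\ge2$ and let $\mathbb T_n$ be the $b$-ary tree of depth $n$, with root $\varrho$ and leaves $\mathbb L_n=\{0,\dots,b-1\}^n$. Run the continuous-time walk that crosses every edge at rate one. We write $P^x$ for its law when started from $x$, $\ell_s(y)$ for the time it spends at $y$ before time $s$, and $\tau_\varrho$ for the hitting time of the root. Put
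$$v:=\sqrt{\log b},\qquad \alpha:=2v,\qquad m_n:=vn-v^{-1}\log n .$$

Biskup and Louidor [8] showed that $\max_{\mathbb L_n}\sqrt{\ell_{\tau_\varrho}}-m_n$ tends to a randomly shifted Gumbel law. Abe and Biskup [2] then found the joint limit of all values near the maximum, together with their positions. The purpose of this paper is to give a simpler proof of their results.

### 1.1 The walk started from a leaf

For $x\in\mathbb L_n$ let $\theta_n(x):=\sum_{i\le n}b^{-i}x_i$, and let $\underline0:=(0,\dots,0)$. To a field $\varphi\ge0$ on $\mathbb L_n$ we attach the measures
$$\eta_n[\varphi]:=\sum_{x\in\mathbb L_n}\delta_{\theta_n(x)}\otimes\delta_{\sqrt{\varphi(x)}-m_n},$$
$$Z^{(n)}[\varphi]:=\widetilde C_\star\,b^{-2n}\sum_{x\in\mathbb L_n}\bigl(vn-\sqrt{\varphi(x)}\bigr)^+\varphi(x)^{1/4}e^{\alpha\sqrt{\varphi(x)}}\,\delta_{\theta_n(x)} .$$
Here $\widetilde C_\star:=\alpha c_\star$, with $c_\star$ the constant in Theorem 2.2.

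A *cluster law* is a probability law $\mathcal D$ on locally finite point measures on $(-\infty,0]$ that have a point at $0$. Given such a law and a finite random measure $Z$, set
$$\Pi(Z,\mathcal D):=\sum_{i,j}\delta_{x_i}\otimes\delta_{w_i+d^{(i)}_j}.$$
Here, conditionally on $Z$, the points $(x_i,w_i)$ are Poisson with intensity $Z(dx)\otimes e^{-\alpha w}dw$. The clusters $\{d^{(i)}_j\}_j$ are i.i.d. with law $\mathcal D$ and independent of the rest. Convergence of measures refers to the vague topology.

**Theorem 1.1** ([2, Theorem 1.1]). *There are a cluster law $\mathcal D$, carried by infinite point measures, and a random measure $\mathcal Z$ on $[0,1]$ such that, under $P^{\underline0}$,*
$$\eta_n[\ell_{\tau_\varrho}]\xrightarrow{\rm law}\Pi(\mathcal Z,\mathcal D)\qquad\text{and}\qquad Z^{(n)}[\ell_{\tau_\varrho}]\xrightarrow{\rm law}\mathcal Z .$$
*Almost surely, $\mathcal Z$ is finite, has no atoms, and charges $[0,\epsilon)$ for every $\epsilon>0$.*

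### 1.2 The walk started from the root

Now stop the walk when its local time at $\varrho$ reaches $t>0$, and call the resulting field of local times $L_t$. Let $\mathcal H_n$ be the event that the stopped walk has visited $\mathbb L_n$.

**Theorem 1.2** ([2, Theorem 1.2]). *For each $t>0$ there is an a.s. finite and atomless random measure $Z_t$ on $[0,1]$ such that $Z^{(n)}[L_t]\to Z_t$ in law under $P^\varrho$, and*
$$\lim_{n\to\infty}P^\varrho(\mathcal H_n)=\mathbb P(Z_t\ne0)\in(0,1).$$
*Under $P^\varrho(\,\cdot\mid\mathcal H_n)$, the process $\eta_n[L_t]$ tends in law to $\Pi(Z_t,\mathcal D)$ conditioned on $Z_t\neq0$. The law $\mathcal D$ is that of Theorem 1.1.*

### 1.3 The cluster law

Let $h$ be the branching random walk (BRW) on the $b$-ary tree with $h(\varrho)=0$ and i.i.d. $\mathcal N(0,1/2)$ increments along the edges. Denote its law by $\widetilde P$, and put $M_n:=\max_{\mathbb L_n}h$ and $\widetilde m_n:=vn-\frac3{4v}\log n$. By Aïdékon [3], there is a random variable $W\in(0,\infty)$ such that
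$$\widetilde P(M_n\le\widetilde m_n+s)\longrightarrow\mathbb E\exp\{-\alpha^{-1}We^{-\alpha s}\},\qquad s\in\mathbb R.\tag{1.1}$$
Madaule [15] proved that $\sum_{x\in\mathbb L_n}\delta_{h(x)-\widetilde m_n}$ tends to a randomly shifted Poisson process of intensity $e^{-\alpha w}dw$ with i.i.d. clusters attached.

**Corollary 1.3** ([2, Corollary 1.5]). *The cluster law of this limit is $\mathcal D$.*

## 2. Context, strategy and outline

### 2.1 Earlier work

Decorated Poisson limits are known for branching Brownian motion (Aïdékon, Berestycki, Brunet and Shi [4]; Arguin, Bovier and Kistler [5]), for BRW [15] and for the planar Gaussian free field (Biskup and Louidor [7]). For the local time on the tree, Abe [1] treated the local maxima when $t$ grows with $n$, and [8] treated the maximum in both of our settings.

The proof in [2] follows each local maximum together with its labelled neighbourhood. It exchanges the last generations of the local time for a Gaussian field by means of the second Ray–Knight theorem, a barrier estimate for the local time and the clustering theorem of [1]. It then constructs the cluster law from an inhomogeneous ballot theorem. We keep the idea of a Gaussian exchange but use none of these tools. We do not revisit the labelled process, or the corollaries in [2] on the decomposition of $\mathcal Z$ and on the maximizer.

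### 2.2 Proof baseline

For $t\ge0$, stop the walk when its local time at $\varrho$ exceeds $t$, and let $L$ be the field of local times. Its law is denoted by $P_t$ if the walk starts at $\varrho$, and by $P^*_t$ if it starts at $\underline0$. Thus Theorem 1.2 concerns $P_t$ and Theorem 1.1 concerns $P_0^*$. Let $o_j:=(0,\dots,0)\in\mathbb L_j$ and
$$R:=\sqrt L,\qquad R_n^\star:=\max_{\mathbb L_n}R,\qquad\mathcal F_j:=\sigma(L(x):x\in\mathbb T_j).$$

**Lemma 2.1** (Markov property). *Given $\mathcal F_j$, the values $L(x)$, $x\in\mathbb L_{j+1}$, are independent. Each is a sum of $N_x$ independent standard exponentials, where $N_x$ is Poisson with mean equal to the value of $L$ at the parent of $x$. Under $P_t^*$, the number $N_{o_{j+1}}$ is increased by one.*

*Proof.* This is standard; see [13, Lemma 2.6]. Drive the jumps along each directed edge by an independent Poisson clock that runs in the local time of its starting vertex. Let $N_x$ count the jumps from $x$ to its parent, so that $L(x)$ is the time of the $N_x$-th ring of that clock. Then $N_x$ equals the number of jumps in the opposite direction, plus one if the walk starts in the subtree of $x$. ∎

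The transition rule does not involve $n$, so we regard $P_t$ and $P_t^*$ as laws on the infinite tree $\mathbb T$. Both increase stochastically with $t$, and $P_t^*$ dominates $P_t$.

We import one result on the extremes of the local time. It concerns only the tail of the maximum, and it is imported in [2] as well.

**Theorem 2.2** (Biskup and Louidor [8, Proposition 3.5]). *Let $a_n(t):=vn-\frac3{4v}\log n-\frac1{4v}\log\frac{n+\sqrt t}{\sqrt t}$. There is $c_\star\in(0,\infty)$ such that*
$$\lim_{m\to\infty}\ \sup_{t,u\ge m}\ \limsup_{n\to\infty}\left|\frac{P_t\bigl(R^\star_n>\sqrt t+a_n(t)+u\bigr)}{c_\star ue^{-\alpha u}}-1\right|=0 .$$

We also use two classical facts.

* *Prékopa's theorem* [16]. Marginals of log-concave functions are log-concave.
* *The Brascamp–Lieb inequality* [9, Theorem 5.1]. If a probability density on $\mathbb R$ is a log-concave function times a normal density of variance $\sigma^2$, then its variance is at most $\sigma^2$.

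Finally, for $\pi_i\in[0,1]$, $x\ge0$ and $|\delta|\le1/2$ we have the elementary bounds
$$\Bigl|\prod_i(1-\pi_i)-e^{-\sum_i\pi_i}\Bigr|\le2\max_i\pi_i,\qquad\bigl|e^{-(1+\delta)x}-e^{-x}\bigr|\le|\delta| .\tag{2.1}$$

### 2.3 Strategy for the decorations

Writing $\langle\mu,f\rangle:=\int f\,d\mu$, the Laplace functional of the claimed limit is
$$\mathbb Ee^{-\langle\Pi(Z,\mathcal D),f\rangle}=\mathbb E\exp\Bigl\{-\int\Phi(f(x,\cdot))\,Z(dx)\Bigr\},$$
where
$$\Phi(g):=\int dw\,e^{-\alpha w}\int\mathcal D(d\chi)\bigl(1-e^{-\langle\chi,g(w+\cdot)\rangle}\bigr).\tag{2.2}$$
The *wall* $\omega_s:=\infty\cdot1_{(s,\infty)}$ tests only the maximum, and $\Phi(\omega_s)=\alpha^{-1}e^{-\alpha s}$ takes every value in $[0,\infty)$ as $s$ runs through $(-\infty,\infty]$. It therefore suffices to show that test functions with the same $\Phi$ have asymptotically the same Laplace functional. This point of view goes back to Brunet and Derrida [10]; see also Subag and Zeitouni [17].

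To compare two test functions we condition on generation $n$ and run $k$ more generations, which are nearly Gaussian. Only vertices at depth $u\in[\log^4k,k^{2/3}]$ below $m_n$ matter. Any other vertex is far more likely to produce a high point after a much smaller number of generations, or after $2k$ of them, and tightness of the maximum limits how often that can happen. This device is due to Chen, Garban and Shekhar [12], who combine it with sharp F-KPP asymptotics to classify the fixed points of branching Brownian motion. Abe and Biskup mention in [2, Section 2.3] that they tried a fixed-point approach and found its estimates cumbersome.

What is new here is that no sharp asymptotics are needed inside this window. The probability that a given leaf of given height is the maximum of the BRW is log-concave in the height. A crude lower bound on it therefore yields exact ratio limits. The Brascamp–Lieb inequality then shows that the neighbourhood of the maximum hardly depends on the height. Since $k$ is an auxiliary parameter, a subsequential limit of the clusters is enough.

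Log-concavity of the step distribution was used in a different way by Bachmann [6] to study the extremal position of a BRW. Sharp moderate deviations for the maximum of a general BRW have been obtained from ballot estimates by Chataignier and Luo [11].

### 2.4 Outline

Section 3 derives the results of Section 1 from three propositions. These are proved in Sections 4, 5 and 6.

## 3. Reduction to the maximum

From now on $P$ stands for either $P_t$ with $t>0$, or $P^*_0$.

We work on the compact space $\partial\mathbb T:=\{0,\dots,b-1\}^{\mathbb N}$ of rays. A vertex $x$ is identified with the ray $x00\dots$, and $[z]$ is the set of rays through $z$. Let $\eta_n$ and $Z^{(n)}$ be the measures $\eta_n[L]$ and $Z^{(n)}[L]$ with $\delta_x$ in place of $\delta_{\theta_n(x)}$.

Let $\mathcal C$ consist of the continuous compactly supported functions $g:\mathbb R\to[0,\infty)$ and the walls $\omega_s$, $s\in(-\infty,\infty]$. A function $f$ on $\partial\mathbb T\times\mathbb R$ is *simple* if $f(x,\cdot)$ lies in $\mathcal C$ and depends on only finitely many coordinates of $x$. For $g\in\mathcal C$ put
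$$G_k(g,u):=\widetilde E\Bigl(1-\exp\Bigl\{-\sum_{x\in\mathbb L_k}g\bigl(h(x)-vk-u\bigr)\Bigr\}\Bigr),\qquad T_k(u):=\widetilde P(M_k>vk+u).$$
Then $G_k(\omega_s,u)=T_k(u+s)$, and $G_k(g,u)\le T_k(u-\lambda)$ if $g$ vanishes on $(-\infty,-\lambda]$. A union bound gives
$$T_k(u)\le\int_u^\infty(\pi k)^{-1/2}e^{-\alpha w-w^2/k}\,dw\le k^{-1/2}e^{-\alpha u-(u^+)^2/k},\qquad u\in\mathbb R.\tag{3.1}$$

### 3.1 Three propositions

**Proposition 3.1** (Gaussian exchange). *For simple $f$, let $\Sigma_{n,k}(f):=\sum_{z\in\mathbb L_n}G_k\bigl(f(z,\cdot),m_n-R(z)\bigr)$. Then*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\bigl|Ee^{-\langle\eta_{n+k},f\rangle}-Ee^{-\Sigma_{n,k}(f)}\bigr|=0 .$$

**Proposition 3.2** (The maximum). *The measures $Z^{(n)}$ converge in probability to an a.s. finite and atomless measure $Z$ on $\partial\mathbb T$. For every locally constant $s:\partial\mathbb T\to(-\infty,\infty]$,*
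$$P\bigl(R(x)\le m_n+s(x)\text{ for all }x\in\mathbb L_n\bigr)\longrightarrow E\exp\{-\alpha^{-1}\langle Z,e^{-\alpha s}\rangle\}.\tag{3.2}$$
*For each vertex $y$, the event $\{Z([y])>0\}$ agrees a.s. with the event $\mathcal S_y$ that $L>0$ at infinitely many descendants of $y$.*

In particular, the maximum is tight from above:
$$\lim_{s\to\infty}\limsup_{n\to\infty}P(R_n^\star>m_n+s)=0.\tag{3.3}$$

**Proposition 3.3** (Gaussian comparison). *Put $\kappa=\kappa(k):=\lceil\log^8k\rceil$. There are a cluster law $\mathcal D$, carried by infinite point measures, and an infinite set $\mathbb K\subseteq\mathbb N$ with the following property. If $g,g'\in\mathcal C$ satisfy $\Phi(g)=\Phi(g')$ and $s\in\mathbb R$, then*
$$\sup_{u\ge-s}\ \frac{|G_k(g,u)-G_k(g',u)|}{T_\kappa(u+s)+T_k(u+s)+T_{2k}(u+s)}\longrightarrow0\qquad\text{as }k\to\infty\text{ in }\mathbb K.$$

### 3.2 Comparing test functions

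**Lemma 3.4.** *If $f,f'$ are simple and $\Phi(f(x,\cdot))=\Phi(f'(x,\cdot))$ for all $x$, then $Ee^{-\langle\eta_n,f\rangle}-Ee^{-\langle\eta_n,f'\rangle}\to0$.*

*Proof.* Given $\epsilon>0$, use (3.3) to choose $s$ with $\limsup_nP(R_n^\star>m_n+s)<\epsilon$. Proposition 3.1 for the wall $\omega_s$ gives $\limsup_nE(1-e^{-\Sigma_{n,j}(\omega_s)})<\epsilon$ for all large $j$. Hence $\limsup_nP(\Sigma_{n,j}(\omega_s)>1)<2\epsilon$ for these $j$.

Take $k\in\mathbb K$ large, and then $n$ large. With probability at least $1-7\epsilon$ we have
$$R^\star_n\le m_n+s\qquad\text{and}\qquad\Sigma_{n,j}(\omega_s)\le1\ \text{ for }j=\kappa,k,2k .$$
On this event, apply Proposition 3.3 with $u=m_n-R(z)$ and sum over $z\in\mathbb L_n$. Only finitely many pairs $(g,g')$ occur, so $|\Sigma_{n,k}(f)-\Sigma_{n,k}(f')|\le3\epsilon_k$, with deterministic $\epsilon_k\to0$. By Proposition 3.1,
$$\limsup_{n\to\infty}\bigl|Ee^{-\langle\eta_n,f\rangle}-Ee^{-\langle\eta_n,f'\rangle}\bigr|\le7\epsilon+o(1)\qquad\text{as }k\to\infty\text{ in }\mathbb K.$$
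The left side depends on neither $k$ nor $\epsilon$, so it vanishes. ∎

### 3.3 Proofs of the main results

*Proof of Theorems 1.1 and 1.2 from Propositions 3.1–3.3.* Given a simple $f$, define $s(x)$ by $\alpha^{-1}e^{-\alpha s(x)}=\Phi(f(x,\cdot))$ and let $f'(x,\cdot):=\omega_{s(x)}$. Then $Ee^{-\langle\eta_n,f'\rangle}$ is the probability in (3.2), so Lemma 3.4 yields
$$Ee^{-\langle\eta_n,f\rangle}\longrightarrow E\exp\Bigl\{-\int\Phi(f(x,\cdot))\,Z(dx)\Bigr\}.\tag{3.4}$$
A continuous compactly supported $f\ge0$ lies between two simple functions, namely its minimum and its maximum in $x$ over each $[z]$, $z\in\mathbb L_i$. Letting $i\to\infty$ and using dominated convergence extends (3.4) to such $f$.

Now push forward by $\theta(x):=\sum_ib^{-i}x_i$. This map is continuous, extends each $\theta_n$, and is at most two-to-one. So the image of $Z$ is finite and atomless, and both limits carry over to $[0,1]$. Call the image $\mathcal Z$ under $P_0^*$ and $Z_t$ under $P_t$.

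Under $P_0^*$ every $\mathcal S_{o_j}$ occurs a.s., and $\theta([o_j])=[0,b^{-j}]$. This completes the proof of Theorem 1.1.

Under $P_t$, excursions from $\varrho$ that reach $\mathbb L_n$ arrive at a rate equal to the effective conductance $c_n=(b-1)/(1-b^{-n})$. Thus
$$P_t(\mathcal H_n)=1-e^{-c_nt}.\tag{3.5}$$
The events $\mathcal H_n=\{R_n^\star>0\}$ decrease to $\mathcal S_\varrho$, which equals $\{Z\ne0\}$ a.s. and has probability $1-e^{-(b-1)t}\in(0,1)$. For large $n$, the integrand on the left of (3.4) equals one off $\mathcal H_n$. The integrand on the right equals one on $\{Z=0\}$. Subtracting these contributions and normalizing gives the conditional limit in Theorem 1.2. ∎

*Proof of Corollary 1.3.* Replace $(R,m_n)$ by $(h,\widetilde m_n)$. Then (3.3) holds by (1.1), and Proposition 3.1 holds by the remark ending Section 4. So Lemma 3.4 applies. Together with (1.1), it shows that the limiting extremal process of $h$ has Laplace functional $g\mapsto\mathbb Ee^{-W\Phi(g)}$. It is thus a decorated Poisson process with cluster law $\mathcal D$.

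It remains to see that such a process determines its cluster law. The law of its top point determines the law of $W$, and the Laplace functional then determines $\Phi$. As $g'\uparrow\omega_0$, the quantity $\alpha[\Phi(g+g')-\Phi(g)]$ tends to the Laplace functional at $g$ of a sample from $\mathcal D$ shifted by an independent exponential variable. Recentering this sample at its top point recovers $\mathcal D$. ∎

## 4. Exchanging the local time for a Gaussian field

Let $x$ be a vertex whose parent has $R$-value $r$, with $x\notin\{o_j\}_{j\ge1}$ if $P=P_0^*$. Lemma 2.1 gives $Ee^{\beta L(x)}=e^{r^2\beta/(1-\beta)}$ for $\beta<1$, conditionally on the parent. Chernoff's bound with $\beta=1-r/(r\pm d)$ yields
$$P(|R(x)-r|>d)\le2e^{-d^2},\qquad d>0.\tag{4.1}$$
Summing over $N_x$ shows that the density of $R(x)$ at $r'>0$ is
$$2rI_1(2rr')e^{-r^2-r'^2}=(1+o(1))\sqrt{r/r'}\;\pi^{-1/2}e^{-(r'-r)^2}\qquad\text{as }rr'\to\infty.\tag{4.2}$$
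Here $I_1$ is the modified Bessel function, and we used $I_1(y)\sim e^y/\sqrt{2\pi y}$.

*Proof of Proposition 3.1.* Fix $k$, and choose $\lambda$ so that $f(\cdot,w)=0$ for $w\le-\lambda$. For $x\in\mathbb L_i$ with parent $x'$ and $n<i\le n+k$, put
$$\Delta(x):=R(x)-R(x')-(m_i-m_{i-1}-v).$$
The last bracket is $O(1/n)$. For $z\in\mathbb L_n$ write $u_z:=m_n-R(z)$. If $x\in\mathbb L_{n+k}$ descends from $z$, then $R(x)-m_{n+k}$ is the sum of $\Delta$ along the path from $z$ to $x$, minus $vk+u_z$. Hence
$$\pi(z):=E\Bigl(1-\exp\Bigl\{-\sum_{x\in\mathbb L_{n+k}\cap[z]}f\bigl(x,R(x)-m_{n+k}\bigr)\Bigr\}\Bigm|\mathcal F_n\Bigr)$$
would equal $G_k(f(z,\cdot),u_z)$, for large $n$, if the increments $\Delta$ were i.i.d. $\mathcal N(0,1/2)$.

Call the boundedly many increments below $z$ *tame* if all have modulus at most $n^{2/3}$. By (4.1), tameness fails with probability $O(e^{-n^{5/4}})$, and the same is true for Gaussian increments. If $R(z)<vn/2$, tame increments contribute to neither $\pi(z)$ nor $G_k$. If $R(z)\ge vn/2$, then by (4.2) their joint density is $1+o(1)$ times the Gaussian one, uniformly on the tame set. Therefore, uniformly in $z$ and $R(z)$,
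$$\pi(z)=(1+o(1))\,G_k(f(z,\cdot),u_z)+O(e^{-n^{5/4}})\qquad\text{as }n\to\infty.\tag{4.3}$$
The one exception is $z=o_n$ under $P_0^*$. There $EL(x)\le n+k$ on $\mathbb T_{n+k}$, so $\pi(o_n)$ and $G_k(f(o_n,\cdot),u_{o_n})$ both tend to zero in probability.

By the Markov property, $E(e^{-\langle\eta_{n+k},f\rangle}\mid\mathcal F_n)=\prod_z(1-\pi(z))$. The additive errors in (4.3) sum to $o(1)$ over the $b^n$ vertices. On $\{R_n^\star\le m_n+s\}$, the bound (3.1) gives $G_k(f(z,\cdot),u_z)\le k^{-1/2}e^{\alpha(s+\lambda)}$ for all $z$. So (2.1) bounds the $\limsup$ in the statement by
$$2k^{-1/2}e^{\alpha(s+\lambda)}+\limsup_nP(R_n^\star>m_n+s).$$
Let $k\to\infty$ and then $s\to\infty$, using (3.3). ∎

The same proof applies to $(h,\widetilde m_n)$, for which the increments $\Delta$ are independent normals with mean $O(1/n)$ and variance $1/2$.

## 5. The maximum and the intensity measure

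We deduce Proposition 3.2 from Theorem 2.2 by conditioning on the first generations, following Lalley and Sellke [14] and [8, 2].

### 5.1 Conditional tail probabilities

We have $a_n(t)-m_n\to\frac1{4\alpha}\log t$. So Theorem 2.2 and monotonicity in the threshold show that, if $s_n\to s$, every limit point of $P_t(R_n^\star>m_n+s_n)$ equals
$$(1+o(1))\,c_\star ue^{-\alpha u},\qquad u:=s-\sqrt t-\tfrac1{4\alpha}\log t,\tag{5.1}$$
where $o(1)\to0$ as $\min\{t,u\}\to\infty$.

Upper bounds transfer to the walk started from a leaf through
$$P_t^*(R_n^\star>y)\le2P_{t+1}(R_n^\star>y).\tag{5.2}$$
Indeed, a sample from $P_{t+1}$ is the sum of independent samples from $P_t$ and $P_1$. By (3.5), the walk behind the second sample hits a leaf $x$ with probability at least $1/2$, and it then accumulates a copy of $\ell_{\tau_\varrho}$ under $P^x$. Adding this copy to the first sample gives the law $P^*_t$, up to an automorphism of $\mathbb T_n$.

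Together with monotonicity in $t$, (5.1) and (5.2) already prove (3.3).

**Lemma 5.1.** *Let $s$ be as in Proposition 3.2 and put $\Lambda_j:=\alpha^{-1}\langle Z^{(j)},e^{-\alpha s}\rangle$. For $z\in\mathbb L_j$ and $n>j$, let*
$$\pi_n(z):=P\Bigl(\max_{\mathbb L_n\cap[z]}R>m_n+s(z)\Bigm|\mathcal F_j\Bigr).$$
*Then, in probability as $j\to\infty$,*
$$\limsup_n\max_{z\in\mathbb L_j}\pi_n(z)\to0\qquad\text{and}\qquad\limsup_n\frac{|\sum_{z\in\mathbb L_j}\pi_n(z)-\Lambda_j|}{1+\Lambda_j}\to0 .$$

*Proof.* Vertices with $s(z)=\infty$ play no role. With $d(z):=vj-R(z)$ we have $\Lambda_j=\sum_z\mu(z)$, where
$$\mu(z):=c_\star\,d(z)^+R(z)^{1/2}e^{-\alpha(d(z)+s(z))}.$$
By (3.3) we may assume that $d(z)\ge\alpha^{-1}\log j$ for all $z\in\mathbb L_j$. Then $\max_z\mu(z)=O(j^{-1/2}\log j)$. Under $P_0^*$ we have $EL(o_j)=j$, so we may also assume $L(o_j)\le j^{3/2}$. Note that $m_n=m_{n-j}+vj+o(1)$ as $n\to\infty$.

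Suppose $L(z)\le j^{3/2}$. Then monotonicity, (5.2) and (5.1) at $t=j^{3/2}+1$ give $\limsup_n\pi_n(z)\le b^{-2j}e^{O(j^{3/4})}$. The same bound holds for $\mu(z)$. As there are at most $b^j$ such vertices, they are negligible.

Suppose $L(z)>j^{3/2}$. Then (5.1) applies with $t=L(z)$ and
$$u=d(z)+s(z)-\tfrac1{2\alpha}\log R(z)\ge\tfrac1{2\alpha}\log j-O(1).$$
It shows that all limit points of $\pi_n(z)$ equal $(1+o(1))\mu(z)\,u/d(z)$, uniformly in $z$ as $j\to\infty$. The ratio $u/d(z)$ is bounded, and it tends to one uniformly where $d(z)\ge\log^2j$. It therefore remains to show that
$$\sum_{z\in\mathbb L_j}\mu(z)1_{\{d(z)<\log^2j\}}\to0\quad\text{in probability}.\tag{5.3}$$

A plain first moment suffices. A walk started at $z\in\mathbb L_j$ spends an exponential time of mean $j$ there before it reaches $\varrho$. Under $P_t$, the value $L(z)$ is a sum of Poisson$(t/j)$ many such times, so its density at $y>0$ is at most $tj^{-2}e^{ty/j^2-y/j}$. Under $P_0^*$, the vertex $z$ is hit with probability $i(z)/j$, where $i(z)$ is the number of leading zeros of $z$, and $\sum_zi(z)\le b^j$. In both cases the intensity of the points $R(z)$, $z\in\mathbb L_j$, at $r=vj-d\in(0,vj]$ is at most
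$$Cj^{-1}b^je^{-r^2/j}\le Cj^{-1}e^{\alpha d}.$$
So the sum in (5.3) has mean $O(j^{-1/2}\log^4j)$. ∎

### 5.2 Proof of Proposition 3.2

*Step 1: Convergence.* Let $\mathcal E_n$ be the event in (3.2). For large $j$ we have $P(\mathcal E_n\mid\mathcal F_j)=\prod_z(1-\pi_n(z))$, so Lemma 5.1 and (2.1) give
$$\lim_{j\to\infty}\limsup_{n\to\infty}E\bigl|P(\mathcal E_n\mid\mathcal F_j)-e^{-\Lambda_j}\bigr|=0.$$
Let $Y$ be any weak limit point of $1_{\mathcal E_n}$ in $L^2(P)$. Weak lower semicontinuity of the $L^1$-norm gives $E|E(Y\mid\mathcal F_j)-e^{-\Lambda_j}|\to0$. By martingale convergence, $e^{-\Lambda_j}\to Y$ in $L^1$. Hence $Y$ is unique, $1_{\mathcal E_n}\to Y$ weakly, and $\Lambda_j$ converges in probability in $[0,\infty]$.

For constant $s$, (3.3) shows that $EY\to1$ as $s\to\infty$. So the total mass of $Z^{(j)}$ has an a.s. finite limit. Taking $s=0$ on $[z]$ and $s=\infty$ elsewhere shows that each $Z^{(j)}([z])$ converges. The limits are additive, so they define a finite measure $Z$ on $\partial\mathbb T$, and $Z^{(j)}\to Z$ in probability. Finally $Y=\exp\{-\alpha^{-1}\langle Z,e^{-\alpha s}\rangle\}$, which proves (3.2).

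*Step 2: No atoms.* Given $\beta>0$, define $\sigma$ by $e^{-\alpha\sigma}=\alpha\beta$, and define $\pi_n(z)$ using $s\equiv\sigma$. Step 1, applied to the function equal to $\sigma$ on $[z]$ and to $\infty$ elsewhere, shows that for $z\in\mathbb L_j$
$$\pi_n(z)\longrightarrow E\bigl(1-e^{-\beta Z([z])}\bigm|\mathcal F_j\bigr)\quad\text{weakly in }L^2.\tag{5.4}$$
A weak limit of uniformly bounded variables lies a.s. between their $\liminf$ and $\limsup$. So Lemma 5.1 gives
$$\sum_{z\in\mathbb L_j}E\bigl(1-e^{-\beta Z([z])}\bigm|\mathcal F_j\bigr)\longrightarrow\beta Z(\partial\mathbb T)\quad\text{in probability}.$$
Subtracting the case $\beta=2$ from twice the case $\beta=1$, we get
$$\sum_{z\in\mathbb L_j}E\bigl((1-e^{-Z([z])})^2\bigm|\mathcal F_j\bigr)\longrightarrow0\quad\text{in probability}.$$
This sum dominates $E((1-e^{-A})^2\mid\mathcal F_j)$, where $A$ is the largest mass of an atom of $Z$. Hence $A=0$ a.s.

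*Step 3: Positivity.* Off $\mathcal S_y$ we have $Z^{(n)}([y])=0$ for large $n$, so $Z([y])=0$.

For the converse, use (5.1) to choose $t_0,s_0$ and $c>0$ such that $\liminf_nP_{t_0}(R_n^\star>m_n+s_n)\ge c$ whenever $s_n\to s_0$. Monotonicity and (5.4) with $\sigma=s_0-vj$ give, for every $j$ and $z\in\mathbb L_j$,
$$P(Z([z])>0\mid\mathcal F_j)\ge c\quad\text{on }\{L(z)\ge t_0\}.$$
On $\mathcal S_y$, for each large $j$, some descendant $x\in\mathbb L_{j+1}$ of $y$ has $N_x\ge1$. Given $\mathcal F_j$ and the numbers $N_x$, the first such $x$ has $L(x)\ge t_0$ with probability at least $e^{-t_0}$. Thus
$$P(Z([y])>0\mid\mathcal F_j)\ge ce^{-t_0}P(\mathcal S_y\mid\mathcal F_j).$$
Letting $j\to\infty$, Lévy's zero–one law shows that $Z([y])>0$ a.s. on $\mathcal S_y$. ∎

## 6. Convexity estimates for BRW

It remains to prove Proposition 3.3. Throughout this section $a:=\log k$, so that $\kappa=\lceil a^8\rceil$.

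### 6.1 The field seen from a leaf

For $h$ on $\mathbb T_k$, put
$$X_j:=h(o_k)-h(o_{k-j}),\qquad\phi_x:=h(o_k)-h(x).$$
For $1\le j\le k$, let $S_j$ be the set of leaves whose last common ancestor with $o_k$ is $o_{k-j}$. Then $|S_j|\le b^j$, and $X$ is a random walk with $\mathcal N(0,1/2)$ steps. For $x\in S_j$ we have $\phi_x=X_j-\zeta_x$ with $\zeta_x\sim\mathcal N(0,j/2)$. The families $(\zeta_x)_{x\in S_j}$ are independent of each other and of $X$, and their laws do not depend on $k$. We may therefore realize them for all $j\ge1$ on one probability space.

Let $\mathcal G_j$ be generated by $X_1,\dots,X_j$ and by the values of $\phi$ on $S_1\cup\dots\cup S_j$. Let $A_j$ be the event that these values of $\phi$ are nonnegative. Set
$$q_k(y):=\widetilde P(A_k\mid X_k=y),\qquad Q_{k,y}:=\widetilde P(\,\cdot\mid A_k,\,X_k=y),\qquad\chi_k:=\delta_0+\sum_{j\le k}\sum_{x\in S_j}\delta_{-\phi_x}.$$
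We also write $Q_{k,y}$ for the corresponding expectation. By the symmetry of the leaves, $M_k$ has the density $p_k$ given by
$$p_k(vk+u)=(\pi k)^{-1/2}e^{-\alpha u-u^2/k}\,q_k(vk+u).\tag{6.1}$$
Likewise, given $M_k=y$, the measure $\sum_{x\in\mathbb L_k}\delta_{h(x)-M_k}$ is distributed as $\chi_k$ under $Q_{k,y}$.

To control the distant leaves we introduce one more parameter:
$$q_k(y,s):=\widetilde P\bigl(\phi_x\ge s1_{\{j>\kappa\}}\text{ for all }j\le k,\ x\in S_j\bigm|X_k=y\bigr).$$
Note that $q_k(y,0)=q_k(y)$.

**Lemma 6.1.** *The function $(y,s)\mapsto q_k(y,s)$ is positive and log-concave. For all large $k$,*
$$q_k(y,s)\ge e^{-3a^2}\qquad\text{if }0\le s\le a^3\text{ and }y\ge vk+a+s.\tag{6.2}$$

*Proof.* Given $X_k=y$, we have $\phi_x=jy/k+\psi_x$ on $S_j$, where $\psi$ is a nondegenerate centered Gaussian vector whose law does not depend on $y$. The constraints are linear in $(\psi,y,s)$, so Prékopa's theorem gives the first claim.

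For (6.2), condition on $X_k=y$ and put $Y_j:=X_j-vj$. Consider the event that $Y_1\ge a$, that $Y_\kappa\ge a+s$, and that $Y$ stays above its chord on each of $[1,\kappa]$ and $[\kappa,k]$.

The deviations from the two chords are independent of each other and of $(Y_1,Y_\kappa)$. Each is nonnegative with probability at least $1/k$, because its increments are exchangeable and the cyclic shift that starts at a minimum is nonnegative. The normal variables $Y_1$ and $Y_\kappa$ are positively correlated, have nonnegative means, and have variances at least $1/4$ and $\kappa/4$. Since $2(a+s)\le\sqrt\kappa$, our event has probability at least
$$k^{-2}\,\overline F(2a)\,\overline F(1)=e^{-2a^2-O(a)},$$
where $\overline F$ is the standard normal tail.

On this event, a constraint can fail only if $\zeta_x>vj+a$ for some $j\le k$ and $x\in S_j$. Given $X$, this has probability at most
$$\sum_{j\le k}b^je^{-(vj+a)^2/j}\le ke^{-\alpha a}=k^{1-\alpha}.$$
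As $\alpha\ge2\sqrt{\log2}>1$, this tends to zero, and (6.2) follows. ∎

### 6.2 Consequences of log-concavity

Call a sequence $(y_k)$ *moderate* if $a^4/2\le y_k-vk\le2k^{2/3}$ for all large $k$.

**Lemma 6.2.** *For all large $k$,*
$$T_k(u)\ge\exp\bigl\{-\alpha u-\tfrac32u^2/k-4\log^2k\bigr\},\qquad u\ge0.\tag{6.3}$$
*If $(y_k)$ is moderate, there are $\beta_k\to\alpha$ such that, for all $w\in\mathbb R$,*
$$\frac{p_k(y_k+w)}{p_k(y_k)}\le e^{-\beta_kw}\qquad\text{and}\qquad\frac{p_k(y_k+w)}{p_k(y_k)}\longrightarrow e^{-\alpha w}.\tag{6.4}$$
*Moreover, for every $\lambda>0$,*
$$Q_{k,y_k}\bigl(\phi_x\ge\lambda\text{ for all }x\in S_{\kappa+1}\cup\dots\cup S_k\bigr)\longrightarrow1.\tag{6.5}$$

*Proof.* For (6.3), integrate (6.1) over $[u+a,u+a+1]$. Use (6.2) with $s=0$ and the inequality $(u+c)^2\le\frac32u^2+3c^2$.

The function $\log q_k$ is concave and takes values in $[-3a^2,0]$ on $[vk+a,\infty)$. Its one-sided slopes on $[vk+a^3,\infty)$ therefore lie in $[0,4/a]$. By (6.1), $\log p_k$ is concave, and its slopes within bounded distance of $y_k$ tend to $-\alpha$. This gives (6.4), with $-\beta_k$ a slope at $y_k$.

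The probability in (6.5) equals $q_k(y_k,\lambda)/q_k(y_k,0)$. Concavity in $s$ and (6.2) give
$$\log\frac{q_k(y_k,\lambda)}{q_k(y_k,0)}\ge\frac\lambda{a^3}\log\frac{q_k(y_k,a^3)}{q_k(y_k,0)}\ge-\frac{3\lambda}a\longrightarrow0.\qquad∎$$

Next we show that the neighbourhood of the maximum hardly feels its height.

**Lemma 6.3.** *Let $1\le j<k$. If $U$ is $\mathcal G_j$-measurable with values in $[0,1]$, then $y\mapsto Q_{k,y}(U)$ is $\frac{j+1}k$-Lipschitz. The function $y\mapsto Q_{k,y}(|X_j|)$ is $\frac jk$-Lipschitz.*

*Proof.* Given $X_{i+1}$, the constraints on $S_{i+1}$ are independent of $\mathcal G_i$. So, on $\mathcal G_i$,
$$Q_{i+1,y}=\int K_i(y,dx)\,Q_{i,x},\qquad K_i(y,dx)\propto q_i(x)\,e^{-(1+1/i)x^2+2xy}\,dx,\tag{6.6}$$
where $K_i(y,\cdot)$ is a probability measure. Since $q_i$ is log-concave, the Brascamp–Lieb inequality bounds the variance of $\xi\sim K_i(y,\cdot)$ by $\frac i{2(i+1)}$. For $g$ bounded or Lipschitz, differentiation gives
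$$(K_ig)'(y)=2\operatorname{Cov}\bigl(g(\xi),\xi\bigr).$$
By Cauchy–Schwarz, $K_ig$ is $1$-Lipschitz if $0\le g\le1$. Since $\operatorname{Var}g(\xi)\le\operatorname{Lip}(g)^2\operatorname{Var}\xi$, we also get
$$\operatorname{Lip}(K_ig)\le\tfrac i{i+1}\operatorname{Lip}(g).$$
The two functions in the statement equal $K_{k-1}\cdots K_jg$, with $g(x)=Q_{j,x}(U)$ and $g(x)=|x|$ respectively. The factors $i/(i+1)$ telescope to the stated constants. ∎

### 6.3 Extracting the cluster law

**Lemma 6.4.** *There are a cluster law $\mathcal D$, carried by infinite point measures, and an infinite set $\mathbb K\subseteq\mathbb N$ such that, for every moderate $(y_k)$, the law of $\chi_k$ under $Q_{k,y_k}$ tends to $\mathcal D$ along $\mathbb K$.*

*Proof. Step 1: The height is irrelevant.* Fix $\lambda>0$. By (6.5), the restriction of $\chi_k$ to $(-\lambda,0]$ agrees with that of $\chi_\kappa$ with probability tending to one. By Lemma 6.3, the laws of $\chi_\kappa$ for two moderate sequences differ by at most $2(\kappa+1)k^{-1/3}$ in total variation. So the laws of $\chi_k$ restricted to $(-\lambda,0]$ are within $o(1)$ of each other, and it suffices to treat $y_k:=vk+a^4$.

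*Step 2: Tightness.* A crowded cluster would make the next maximum too large. Fix $\lambda,r>0$. Choose $N$ so that the largest of $N$ independent steps exceeds $\lambda+r$ with probability at least $1/2$, and put
$$\delta_k:=Q_{k,y_k}\bigl(\chi_k((-\lambda,0])\ge N\bigr).$$
Let $H$ be the event that $M_k\in[y_k,y_k+1]$ and that at least $N$ leaves lie above $M_k-\lambda$. Step 1 and (6.4) give
$$\widetilde P(H)\ge(e^{-\alpha}\delta_k-o(1))\,p_k(y_k).$$
Let $\xi$ be an independent step. The choice of $N$, a union bound over the children of the root, and (6.4) give
$$\tfrac12\widetilde P(H)\le\widetilde P(M_{k+1}>y_k+r)\le b\,\widetilde P(M_k+\xi>y_k+r)\le\frac b{\beta_k}\,p_k(y_k)\,\widetilde Ee^{-\beta_k(r-\xi)}.$$
Thus $\limsup_k\delta_k\le Ce^{-\alpha r}$, with $C$ depending only on $b$. Since $r$ and $\lambda$ are arbitrary, the laws of $\chi_k$ are tight. Let $\mathcal D$ be their limit along some subsequence $\mathbb K$. Having a point at $0$ is a closed condition, so $\mathcal D$ is a cluster law.

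*Step 3: Clusters are infinite.* Given $X_k=3vk$, the variable $\phi_x$ with $x\in S_i$ is normal with mean $3vi$ and variance at most $i$. Hence
$$1-q_k(3vk)\le\sum_{i\ge1}b^ib^{-9i/2}\le\tfrac12 .$$
It follows that $Q_{k,3vk}(|X_j|)\le2(3vj+\sqrt j)$. By Lemma 6.3, $Q_{k,y_k}(|X_j|)$ is then bounded in $k$, for each fixed $j$.

By (6.6), conditioning $Q_{k,y_k}$ on $X_j=x$ gives the law $Q_{j,x}$ on $\mathcal G_j$. Its density with respect to $\widetilde P(\,\cdot\mid X_j=x)$ is at most $1/q_j(x)$, which is bounded on compact sets. So the values of $\phi$ on $S_1\cup\dots\cup S_j$ are tight under $Q_{k,y_k}$. The conditions $\chi([-r,0])\ge b^j$ are closed, and therefore $\mathcal D$-a.e. $\chi$ has at least $b^j$ points. This holds for every $j$. ∎

### 6.4 Proof of Proposition 3.3

Take $\mathcal D$ and $\mathbb K$ from Lemma 6.4. Choose $\lambda$ so that $g$ and $g'$ vanish on $(-\infty,-\lambda]$. The numerator in the proposition is then at most $T_k(u-\lambda)$. We consider three ranges of $u$, with constants that may depend on $s$ and $\lambda$.

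If $-s\le u\le a^4$, then (3.1) and (6.3) give
$$\frac{T_k(u-\lambda)}{T_\kappa(u+s)}\le Ck^{-1/2}e^{4\log^2\kappa}.$$
This tends to zero because $\log\kappa=O(\log\log k)$.

If $u\ge k^{2/3}$, the same two bounds give
$$\frac{T_k(u-\lambda)}{T_{2k}(u+s)}\le C\exp\Bigl\{-\frac{(u-\lambda)^2}k+\frac{3(u+s)^2}{4k}+4\log^2(2k)\Bigr\}.$$
For large $k$ this is at most $e^{-k^{1/3}/5}$.

Finally, take any sequence $u_k\in[a^4,k^{2/3}]$ and put $y_k:=vk+u_k$. Conditioning on $M_k$,
$$\frac{G_k(g,u_k)}{p_k(y_k)}=\int_{-\lambda}^\infty\frac{p_k(y_k+w)}{p_k(y_k)}\;Q_{k,y_k+w}\bigl(1-e^{-\langle\chi_k,g(w+\cdot)\rangle}\bigr)\,dw .$$
For fixed $w$ the sequence $(y_k+w)$ is moderate. So the expectation under the integral converges along $\mathbb K$ to the one in (2.2). This follows from Lemma 6.4 if $g$ is continuous, and it is trivial if $g$ is a wall. By (6.4) and dominated convergence,
$$\frac{G_k(g,u_k)}{p_k(y_k)}\longrightarrow\Phi(g)\quad\text{along }\mathbb K.$$
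The same holds for $g'$ and for $\omega_s$. Hence
$$\frac{G_k(g,u_k)-G_k(g',u_k)}{T_k(u_k+s)}\longrightarrow\frac{\Phi(g)-\Phi(g')}{\Phi(\omega_s)}=0 .$$
Since $(u_k)$ was arbitrary, the convergence is uniform over the third range as well. ∎
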